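\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\peak}{peak}
\begin{document}

\title{Optimal Area for Upward Planar\\ Straight-Line Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Upward planar graphs can be drawn in quadratic area if edges may bend, whereas straight-line drawings may need exponential area. We determine this area up to a constant factor: it is $\Theta(4^n)$. Every upward planar graph on $n$ vertices has an upward planar straight-line drawing on an $O(2^n)\times O(2^n)$ grid, and some require area $4^{n-5}$. We also find the optimal trade-off for grids with fewer rows. For every fixed $1<a\le 2$, the worst-case width at height $O(a^n)$ is $\Theta(b^n)$, where $1/a+1/b=1$. Finally, we show that exponential area is needed already for outerplanar graphs, even if the embedding may be chosen freely. This settles a question on series-parallel graphs left open by Di~Battista and Frati.
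\end{abstract}

\section{Introduction}

A drawing of a directed graph is \emph{upward planar} if it has no crossings and every edge rises strictly from its tail to its head. Di~Battista and Tamassia~\cite{DT88} show that a graph with such a drawing also has one with straight edges. For undirected planar graphs, the price of straight edges is well understood: the worst-case area of a grid drawing is $\Theta(n^2)$~\cite{FPP90,Sch90}. The upward case is very different. Di~Battista, Tamassia and Tollis~\cite{DTT92} construct $n$-vertex graphs that need area $\Omega(2^{n/2})$, and Bertolazzi et al.~\cite{BCDTT94} obtain $\Omega(2^n)$ for series-parallel digraphs with a fixed embedding. On the positive side, the survey of Di~Battista and Frati~\cite{DF14} lists a bound of $O(c^n)$ for an unspecified constant $c$, see also Garg and Tamassia~\cite{GT93}. To our knowledge, the worst-case area has been known only up to an exponential factor.

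Bends remove the problem. One bend per edge suffices for quadratic area~\cite{DTT92}, and Gronemann~\cite{Gro16} reduces the total number of bends to $n-3$. His tool is the \emph{bitonic $st$-ordering}, which makes the incremental algorithm of de~Fraysseix, Pach and Pollack~\cite{FPP90} available for directed graphs. Such an ordering exists exactly if the graph avoids a certain configuration of paths, and each occurrence of it is removed by splitting an edge. This leaves open what these configurations cost when the edges have to stay straight.

One may also ask which graphs escape the exponential bound. Frati~\cite{Fra08} draws directed trees in area $O(n\log n)$. He proves exponential lower bounds for bipartite graphs and, under restrictions on the embedding, for trees and outerplanar graphs. For upward planar graphs whose underlying graph is series-parallel and whose embedding is free, Di~Battista and Frati~\cite{DF14} point out that both polynomial and exponential area remain possible. A further line of work shows that prescribing the layers, or using as few as possible, can force exponential width~\cite{Bie14,LE03}.

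In this paper we prove that the worst-case area is $\Theta(4^n)$. We first observe that, once the heights of the vertices are fixed, drawing a triangulation amounts to writing one piecewise linear function as a positive combination of others. We then decompose the graph by dominators, alternately from below and from above, and derive the heights from this decomposition. A potential function bounds the width that each of its levels costs. For every fixed $1<a\le2$, the result is a drawing of height $O(a^n)$ and width $O(b^n)$ with $1/a+1/b=1$ (Theorem~\ref{thm:upper}). A single family of graphs shows that this is optimal for all these $a$ (Theorem~\ref{thm:lower}). Finally, we answer the question on series-parallel graphs by giving outerplanar graphs that need exponential area in every embedding (Theorem~\ref{thm:outer}).

\section{Preliminaries}\label{sec:prelim}

All graphs are simple and directed. Unless stated otherwise, a \emph{drawing} is an upward planar straight-line drawing with integer coordinates. Its \emph{width} $W$ and \emph{height} $H$ are the side lengths of its bounding box, and its \emph{area} is $WH$. A triangle whose vertices have distinct heights has a \emph{bottom}, a \emph{middle} and a \emph{top} vertex. Throughout the paper,
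\[
1<a\le 2,\qquad c=a-1,\qquad b=a/c .
\]
Hence $1/a+1/b=1$, $c\le1$ and $a\le b$.

For the upper bound, take an upward planar graph on $n$ vertices. By~\cite{DT88} it has an upward planar straight-line drawing with real coordinates, and we may assume general position and distinct heights. Enclose it in a triangle on three new vertices $s,r,t$, where $s$ is the lowest vertex, $r$ is the second lowest, $t$ is the highest, and $r$ lies to the right of the segment $st$. Triangulate the interior and direct all edges upward. We call the resulting graph $G$ and its real drawing $\Gamma$. Words such as left, right and inside refer to $\Gamma$, and \emph{face} means inner face. Every vertex is the middle vertex of at most two faces. It suffices to draw $G$.

A \emph{lens} is the part of $G$ on and inside a cycle that consists of two directed paths with common ends. These ends, its bottom and its top, are the \emph{poles}. The other vertices of the cycle are the \emph{side vertices}. Poles and side vertices are \emph{boundary vertices}, and the remaining vertices of the lens are \emph{inner vertices}. Every vertex of a lens other than a pole is the middle vertex of a face in the lens, as one sees by moving horizontally from it into the lens.

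A \emph{planar $st$-graph} is an embedded planar acyclic graph with one source and one sink, both on the outer face. We use two standard facts about such graphs~\cite{DETT99}. First, every face is bounded by a cycle that consists of two directed paths with common ends. Second, the faces can be swept from left to right. For $G$ this means that there are an ordering $f_1,\dots,f_N$ of the faces and directed paths $P_0=(s,t),P_1,\dots,P_N=(s,r,t)$ such that $P_i$ arises from $P_{i-1}$ by replacing the left side of $f_i$ with its right side. Every vertex and every edge lies on a nonempty set of consecutive paths.

\section{Straight-line drawings \& tents}

Suppose that we are given distinct integer heights $y(z)$ that increase along the edges of $G$, with $y(s)=0$ and $y(t)=H$. They need not be ordered as in $\Gamma$. We write $|zz'|=|y(z)-y(z')|$.

The horizontal width of a triangle, as a function of the height, rises linearly up to the middle vertex and then falls linearly. We normalize this function as follows. For $y(v)<y(z)<y(w)$, the \emph{tent} $T(v,z,w)$ is the continuous function that vanishes outside $[y(v),y(w)]$, is linear on $[y(v),y(z)]$ and on $[y(z),y(w)]$, and whose slope drops by exactly~$1$ at $y(z)$. Its two slopes are $|zw|/|vw|$ and $-|vz|/|vw|$, and its maximum satisfies
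\begin{equation}\label{eq:peak}
\tfrac12\min\{|vz|,|zw|\}\;\le\;\peak T(v,z,w)=\frac{|vz|\,|zw|}{|vw|}\;\le\;\tfrac14|vw| .
\end{equation}
We set $T(w,z,v)=T(v,z,w)$, and $T(v,z,w)=0$ if $z\in\{v,w\}$. Let $T_f$ be the tent of the three vertices of a face $f$, and let $T_0=T(s,r,t)$.

In a drawing, the widths of the faces add up to the width of the outer triangle. The next lemma shows that this is the only constraint.

\begin{lemma}\label{lem:draw}
Suppose that $K\,T_0=\sum_f\varphi_fT_f$, where $\varphi_f\peak T_f\ge1$ for every face $f$. Then $G$ has a drawing with heights $y$ and width at most $KH/4$.
\end{lemma}
\begin{proof}
Let $X_i=\sum_{k\le i}\varphi_{f_k}T_{f_k}$. We claim that the slope of $X_i$ changes only at the heights of vertices of $P_i$. Let $z\notin P_i$. Only tents of faces incident to $z$ change their slope at $y(z)$. If $z$ lies on later paths only, then none of these tents occurs in $X_i$. Otherwise all of them do, and $z\notin P_N$. Then the change of slope equals that of $K\,T_0$, which is zero. This proves the claim.

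Put $x(z)=X_i(y(z))$ for any $i$ with $z\in P_i$. This does not depend on $i$, since $T_{f_i}$ vanishes at the heights of the common vertices of $P_{i-1}$ and $P_i$. By the claim, $P_i$ is drawn as the curve $x=X_i(y)$. Moreover, $0\le x(z)\le KH/4$ by~\eqref{eq:peak}.

Now round all $x$-coordinates down, and let $X'_i$ describe the new curve of $P_i$. Then $0\le X_i-X'_i<1$. The difference $X'_i-X'_{i-1}$ is a multiple of $T_{f_i}$, and its value at the middle vertex of $f_i$ exceeds $\varphi_{f_i}\peak T_{f_i}-1\ge0$. So the curves never move to the left, and they move strictly to the right of a vertex, or of the interior of an edge, at the step in which it leaves the path. Hence the drawing is planar.
\qed\end{proof}

We write $F\succeq F'$ if $F-F'$ is a nonnegative combination of the tents $T_f$. This relation is transitive, and it allows us to treat one face at a time.

\begin{corollary}\label{cor:draw}
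Suppose that for every face $f$ we have $T_0\succeq\kappa_fT_f$ with $\kappa_f>0$. Then $G$ has a drawing with heights $y$ and width at most $KH/4$, where
\[
K=\sum_f\frac1{\kappa_f\peak T_f}.
\]
\end{corollary}
\begin{proof}
Divide the relation for $f$ by $\kappa_f\peak T_f$, sum over all faces, and apply Lemma~\ref{lem:draw}.
\qed\end{proof}

To derive such relations, let $y(v)\le y(p)<y(z)<y(u)\le y(w)$. Then
\begin{equation}\label{eq:split}
T(v,z,w)=T(p,z,u)+\frac{|zu|}{|pu|}\,T(v,p,w)+\frac{|pz|}{|pu|}\,T(v,u,w),
\end{equation}
because both sides vanish outside $[y(v),y(w)]$ and have the same changes of slope in its interior. Iterating this identity gives a linear system of the kind used in Tutte's barycentric method~\cite{Tut63}.

\begin{lemma}\label{lem:lens}
Consider a lens with poles $v$ and $w$. If $f$ is a face in the lens with middle vertex $z$, then $T(v,z,w)\succeq T_f$. In particular, $T(v,z,w)\succeq0$ for every vertex $z$ of the lens.
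\end{lemma}
\begin{proof}
For every vertex $z'$ of the lens other than a pole, choose a face in the lens with middle vertex $z'$, and choose $f$ for $z$. Apply~\eqref{eq:split} to the three vertices of each chosen face. We obtain $\tau=\gamma+Q\tau$, where $\tau$ is the vector of the tents $T(v,z',w)$ and $\gamma$ is the vector of the tents of the chosen faces. Here $Q$ is the transition matrix of a random walk that moves to the bottom or the top of the chosen face and is stopped at the poles. Every step goes up with positive probability, so the walk stops almost surely. Hence $\tau=\sum_{k\ge0}Q^k\gamma$. The matrix $\sum_kQ^k$ is nonnegative, and its diagonal entries are at least~$1$.
\qed\end{proof}

It remains to choose heights for which all $\kappa_f$ are large.

\section{Decomposition, ordering \& heights}\label{sec:decomp}

A lens is an \emph{in-lens} if no edge leads from an inner vertex to a side vertex, and an \emph{out-lens} if no edge leads from a side vertex to an inner vertex. The whole graph $G$ is an in-lens with the single side vertex $r$. The \emph{far pole} of an in-lens is its bottom, the far pole of an out-lens is its top, and the other pole is the \emph{near pole}. We give all definitions and proofs for in-lenses. Those for out-lenses are obtained by reversing the edges and exchanging up and down.

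Let $\Lambda$ be an in-lens. An \emph{entry path} of an inner vertex $u$ is a directed path to $u$ that starts at a boundary vertex and otherwise contains only inner vertices. Its first vertex is an \emph{entry} of $u$. Every inner vertex has an entry, and the near pole is never one. As in a flow graph~\cite{LT79}, a vertex $z\ne u$ \emph{dominates} $u$ if it lies on every entry path of $u$. An inner vertex is \emph{free} if no vertex dominates it. A free vertex has at least two entries, so one of them is a side vertex.

The \emph{skeleton} of $\Lambda$ consists of the boundary vertices, the free vertices, and all edges of $\Lambda$ between them. A face of the skeleton that contains vertices of $G$ in its interior is, together with its contents, a \emph{pocket} of $\Lambda$.

\begin{lemma}\label{lem:pocket}
Every pocket of an in-lens $\Lambda$ is an out-lens. Its side vertices are free in $\Lambda$, and its far pole is either free in $\Lambda$ or the near pole of $\Lambda$.
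\end{lemma}
\begin{proof}
For a vertex $z$ of the skeleton, let $D(z)$ be the set of inner vertices that $z$ dominates. The dominators of a vertex appear in the same order on all its entry paths. The first one belongs to the skeleton and dominates the others. So the sets $D(z)$ partition the inner vertices that are not free. Since entry paths can be extended along edges, we have:
\begin{equation}\label{eq:dom}
\text{every edge with its head in $D(z)$ has its tail in $D(z)\cup\{z\}$.}
\end{equation}
In particular, no edge joins two different sets $D(z)$.

We show that a free vertex $u$ has a predecessor and a successor in the skeleton. Consecutive predecessors of $u$ are adjacent. If none belonged to the skeleton, they would all lie in one set $D(z)$, and $z$ would dominate $u$. Next, take a face with bottom $p$, middle $u$ and top $u'$. If $u'\in D(z)$, then~\eqref{eq:dom} gives first $z=u$ and then $p\in D(u)$, which is impossible because $p$ is below $u$. So $u'$ belongs to the skeleton. Hence the skeleton is a planar $st$-graph, and every pocket $\Lambda'$ is a lens.

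The boundary of $\Lambda'$ has no chord in $\Lambda'$. Therefore every face of $G$ in $\Lambda'$ has an inner vertex of $\Lambda'$, and two such faces that share an edge also share an inner vertex. It follows that the inner vertices of $\Lambda'$ induce a connected graph, and so they lie in one set $D(z)$. It also follows that every boundary vertex of $\Lambda'$ has a neighbor among them. For the bottom of $\Lambda'$ this neighbor is a successor, so the bottom is $z$ by~\eqref{eq:dom}. Again by~\eqref{eq:dom}, all inner neighbors of the other boundary vertices are predecessors. Thus $\Lambda'$ is an out-lens. As $\Lambda$ is an in-lens, each of these other boundary vertices is free or is the top of $\Lambda$, and the latter is possible only for the top of $\Lambda'$.
\qed\end{proof}

Pockets are the obstruction identified in~\cite{Gro16}. Indeed, $G$ has a pocket exactly if some inner vertex has a single predecessor. In a triangulation, such a vertex is lower than both its neighbors in the list of successors of that predecessor, and this is Gronemann's forbidden configuration.

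Instead of splitting edges, we recurse into the pockets. The lens $G$ has \emph{depth}~$0$, and $r$ has \emph{level}~$0$. If a lens has depth $j$, then its free vertices have level $j+1$ and its pockets have depth $j+1$. Lenses of even depth are treated as in-lenses, and those of odd depth as out-lenses. In this way every vertex except $s$ and $t$ receives a level. The side vertices of a lens of depth $j$ have level $j$. Each of its poles is $s$, $t$, or a vertex of level at most $j$.

We now order the vertices level by level, starting from $s,r,t$. Let $u$ be free in a lens of depth $j$. If $j$ is even, the \emph{anchor} of $u$ is the entry of $u$ that comes last in the current ordering. The vertices with anchor $q$ are the \emph{children} of $q$. They are inserted directly after $q$, sorted by their heights in $\Gamma$. For odd $j$ we proceed symmetrically, so children are inserted directly before their anchor.

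This maintains a topological ordering of the vertices placed so far. To see this, let $u$ be free in an in-lens $\Lambda$. Its anchor is a side vertex of $\Lambda$, so $u$ is placed before the top of $\Lambda$, which is its only possible successor on the boundary. Every predecessor of $u$ on the boundary is an entry and precedes $u$. Finally, if $(u,u')$ is an edge between free vertices, then every entry of $u$ is an entry of $u'$, so $u$ precedes $u'$.

The anchors form a tree with root $r$. The reason for choosing the last entry is the following lemma.

\begin{lemma}\label{lem:anchor}
Let $u$ be free in an in-lens $\Lambda$, with anchor $q$. Then $\Lambda$ contains a lens $L$ with top $u$ whose bottom $p$ is the far pole or a side vertex of $\Lambda$, such that
\begin{enumerate}
\item $L$ contains $q$, and $q\ne p$,
\item $L$ contains the near pole of every pocket of $\Lambda$ that has $u$ as a side vertex.
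\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the bottom of $\Lambda$. Walk backwards from $u$ to $v$ within $\Lambda$, once along leftmost and once along rightmost incoming edges. Since $u$ is free, it has two predecessors, so the walks start with different edges. Let $p$ be the vertex at which they first meet again, and let $L$ be the lens they enclose up to there. Every directed path from $v$ to $u$ in $\Lambda$ lies between the two walks. So it passes through $p$ and then stays in $L$.

Every entry path of $u$ extends along the boundary to such a path. If $p$ were an inner vertex, it would therefore dominate $u$. Hence $p$ lies on the boundary path from $v$ to each entry of $u$, and $L$ contains $q$. If $p=q$, then a second entry of $u$ would come after $q$, contrary to the choice of $q$.

Let $w'$ be the near pole, that is, the bottom, of a pocket with side vertex $u$. Take a directed path from $v$ to $w'$ in $\Lambda$ and continue along the side of the pocket to $u$. All vertices after $w'$ are free, so none of them is $p$. Thus $L$ contains $w'$.
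\qed\end{proof}

Next we turn the ordering into heights. Every vertex $z\ne s,t$ receives an interval $I(z)$, which the point $y(z)$ divides into a \emph{room} of length $R(z)$ and a \emph{gap} of length $\lceil cR(z)\rceil$. If $z$ has no children, then $R(z)=1$. Otherwise the intervals of its children tile the room in the order constructed above, so $R(z)$ is the sum of their lengths. The room lies above the gap if the level of $z$ is even, and below it otherwise. We put $I(r)=[0,H]$, $y(s)=0$ and $y(t)=H$.

These heights are integers and increase strictly along our ordering. The only vertices with heights in the interior of $I(z)$ are $z$ and its descendants. In particular, let $q$ be a side vertex of a lens of the decomposition with far pole $v$ and near pole $w$. Then the gap of $q$ faces $v$ and its room faces $w$, so
\begin{equation}\label{eq:poles}
|vq|\ge cR(q)\qquad\text{and}\qquad|qw|\ge R(q).
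\end{equation}
Let $d$ be the largest level, and let $n_j$ be the number of vertices of level $j$. The length of $I(z)$ is at most $3$ plus $a$ times the total length of the intervals of its children. Hence
\begin{equation}\label{eq:height}
H\le3\sum_{j=0}^d n_ja^j .
\end{equation}

\section{Straight-line drawings with optimal area}

To reach a given face, we pass from $T_0$ to the tent of a pocket, then to the tent of a pocket inside it, and so on. The factor that one such step costs depends on how far away the poles are, so we amortize it. For a lens $\Lambda$ of the decomposition with far pole $v$, near pole $w$ and a side vertex $q$, let
\[
\sigma(\Lambda,q)=\frac{|vq|}{|vq|+R(q)}\cdot\frac{|qw|}{|qw|+cR(q)} .
\]
By~\eqref{eq:poles} we have $1/(ab)\le\sigma(\Lambda,q)\le1$.

\begin{lemma}\label{lem:step}
Let $\Lambda$ be a lens of the decomposition with far pole $v$ and near pole $w$. Let $\Lambda'$ be a pocket of $\Lambda$ with far pole $v'$, near pole $w'$ and a side vertex $u$. Let $q$ be the anchor of $u$, and let $p$ be given by Lemma~\ref{lem:anchor}. Let $e\in\{0,1,2\}$ count how many of $p\ne v$ and $v'\ne w$ hold. Then there is $\mu>0$ with
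\[
T(v,q,w)\succeq\mu\,T(v',u,w')\qquad\text{and}\qquad\mu\,\sigma(\Lambda',u)\ge c\,b^{-e}\,\sigma(\Lambda,q).
\]
\end{lemma}
\begin{proof}
Assume that $\Lambda$ is an in-lens. Then
\[
y(v)\le y(p)<y(q)<y(u)<y(v')\le y(w)\quad\text{and}\quad y(p)\le y(w')<y(u).
\]
We abbreviate
\begin{align*}
A&=|vq|, & B&=|qw|, & R&=R(q), & \alpha&=|pq|,\\
A'&=|v'u|, & B'&=|uw'|, & R'&=R(u), & \delta&=|qu|,
\end{align*}
and choose
\[
\mu=\frac{\alpha}{\alpha+\delta+A'}\cdot\frac{A'+B'}{B'} .
\]

By~\eqref{eq:split} and Lemma~\ref{lem:lens} for $\Lambda$, we have $T(v,q,w)\succeq T(p,q,v')$. By the choice of $\mu$, the functions $T(p,q,v')$ and $\mu\,T(w',u,v')$ have the same slope on $[y(u),y(v')]$, so they agree there. Their difference thus vanishes outside $[y(p),y(u)]$, and comparing changes of slope gives
\[
T(p,q,v')-\mu\,T(w',u,v')=T(p,q,u)+\frac{\mu A'}{A'+B'}\,T(p,w',u).
\]
Both $q$ and $w'$ belong to the lens $L$ of Lemma~\ref{lem:anchor}, whose poles are $p$ and $u$. So the right-hand side is $\succeq0$ by Lemma~\ref{lem:lens}. This proves the first statement.

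For the second, notice that $I(u)$ lies in the room of $q$, with the gap of $u$ facing away from $q$. Hence $aR'\le R$ and $\delta\le R-cR'$. Since $p$ is not a descendant of $q$, we have $\alpha\ge cR$. Moreover $B'\le\alpha+\delta$, and~\eqref{eq:poles} gives $A'\ge cR'$ and $B\ge R$. Now
\[
\mu\,\sigma(\Lambda',u)=\frac{\alpha}{\alpha+\delta+A'}\cdot\frac{A'+B'}{B'+cR'}\cdot\frac{A'}{A'+R'} .
\]
As $A'\ge cR'$, the second factor does not increase when $B'$ is replaced by $\alpha+\delta$. Therefore
\begin{equation}\label{eq:two}
\mu\,\sigma(\Lambda',u)\ge\frac{\alpha}{\alpha+\delta+cR'}\cdot\frac{A'}{A'+R'}\ge\frac{\alpha}{\alpha+R}\cdot\frac{A'}{A'+R'} .
\end{equation}
We compare the last two factors with those of $\sigma(\Lambda,q)$. If $p=v$, the first equals $A/(A+R)$. Otherwise it is at least $c/a=1/b$, which exceeds $b^{-1}A/(A+R)$.

The second factor is always at least $c/a\ge c/b$, which exceeds $cb^{-1}B/(B+cR)$. This suffices if $v'\ne w$. If $v'=w$, then $A'=B-\delta\ge B-R+cR'$. With $\xi=R/B\in(0,1]$ we get
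\[
\frac{A'}{A'+R'}\;\ge\;1-\frac{R'}{B-R+aR'}\;\ge\;1-\frac{\xi}{a}\;\ge\;\frac{c}{1+c\xi}\;=\;c\cdot\frac{B}{B+cR}.
\]
The second inequality holds because $R'/(B-R+aR')$ is nondecreasing in $R'$ and $R'\le R/a$. The third holds because $(1-\xi/a)(1+c\xi)$ is concave in $\xi$, with value $1\ge c$ at $\xi=0$ and value $c$ at $\xi=1$. Substituting these bounds into~\eqref{eq:two} completes the proof.
\qed\end{proof}

Each loss of a factor $b$ in Lemma~\ref{lem:step} is witnessed by a vertex that shares its level with another one. Such vertices reduce the number of levels, and this will pay for the loss. To count them, let
\[
E_j=\sum_{i=0}^j\min\{n_i-1,\,2\}.
\]

\begin{lemma}\label{lem:face}
If the middle vertex of a face $f$ has level $j$, then $T_0\succeq\kappa_fT_f$ holds with $\kappa_f=c^j\,b^{-E_j}/(4b)$.
\end{lemma}
\begin{proof}
For $j=0$ this follows from Lemma~\ref{lem:lens}. Let $j\ge1$, and let $r=q_0,q_1,\dots,q_j$ be the path in the anchor tree to the middle vertex of $f$. For $i<j$, let $\Lambda_i$ be the lens in which $q_{i+1}$ is free, with far pole $v_i$ and near pole $w_i$. Let $p_i$ be the vertex that Lemma~\ref{lem:anchor} provides for $q_{i+1}$. Then $q_i$ is a side vertex of $\Lambda_i$, and by Lemma~\ref{lem:pocket} the lens $\Lambda_i$ is a pocket of $\Lambda_{i-1}$ for $i\ge1$.

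We apply Lemma~\ref{lem:step} to the $j-1$ consecutive pairs of these lenses. If $p_i\ne v_i$, then $p_i$ is a side vertex of $\Lambda_i$ other than $q_i$. If $v_i\ne w_{i-1}$, then $v_i$ has level $i$ by Lemma~\ref{lem:pocket}, and it is not a side vertex of $\Lambda_i$. So these events, at most two for each $i$, are witnessed by distinct vertices of level $i$ other than $q_i$. The exponents $e$ therefore sum to at most $E_j$. Writing $v,q,w,p$ for $v_{j-1},q_{j-1},w_{j-1},p_{j-1}$, we obtain $T_0\succeq\mu\,T(v,q,w)$ with
\[
\mu\;\ge\;\mu\,\sigma(\Lambda_{j-1},q)\;\ge\;c^{j-1}b^{-E_j}\sigma(\Lambda_0,r)\;\ge\;\frac{c^{j-1}b^{-E_j}}{ab}.
\]
Since $q_j$ is an inner vertex of $\Lambda_{j-1}$, the face $f$ lies in this lens. Hence~\eqref{eq:split} and Lemma~\ref{lem:lens} give
\[
T(v,q,w)\;\succeq\;\frac{|pq|}{|pq_j|}\,T(v,q_j,w)\;\succeq\;\frac1b\,T_f ,
\]
where we used $|pq|\ge cR(q)$ and $|qq_j|\le R(q)$. The claim follows from $cab^2=a^2b\le4b$.
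\qed\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:upper}
Let $1<a\le2$ and $1/a+1/b=1$. Every upward planar graph on $n$ vertices has an upward planar straight-line grid drawing with
\[
H\le3(n+1)\,a^n\qquad\text{and}\qquad W\le12(n+1)^2\,b^{n+1}.
\]
For fixed $a$, this drawing has height $O(a^n)$ and width $O(b^n)$. In particular, an $O(2^n)\times O(2^n)$ grid suffices.
\end{theorem}
\begin{proof}
We use Corollary~\ref{cor:draw} with the values $\kappa_f$ of Lemma~\ref{lem:face}. At most $2n_j$ faces have their middle vertex on level $j$, and every peak is at least $1/2$. Hence
\begin{equation}\label{eq:K}
K\le16b\sum_{j=0}^d n_j\,c^{-j}\,b^{E_j}.
\end{equation}
From $\sum_jn_j=n+1$ we get $\sum_j(n_j-1)=n-d$, and so $d+E_d\le n$. Since $a/c=b$ and $W\le KH/4$, the two explicit bounds follow from~\eqref{eq:height} and~\eqref{eq:K}.

Now fix $a$, and let $M=\max_jn_j$. The same count gives $d+E_d\le n-M+3$. By~\eqref{eq:height} we have $H=O(Ma^d)=O(Ma^{n-M})=O(a^n)$. We claim that
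\begin{equation}\label{eq:Kfixed}
K=O\big(M\,c^{-d}\,b^{E_d}\big).
\end{equation}
This implies $W=O(M^2b^{d+E_d})=O(M^2b^{n-M})=O(b^n)$. For $a<2$ we have $c<1$, and~\eqref{eq:Kfixed} follows from~\eqref{eq:K} by summing a geometric series.

Let $a=b=2$ and $c=1$. Call a level $j$ \emph{thin} if each of the levels $j$, $j+1$, $j+2$ has at most one vertex. If $j$ is not thin, charge it to some $i\in\{j,j+1,j+2\}$ with $n_i\ge2$. Its term in~\eqref{eq:K} is $O(M2^{E_i})$. Every $i$ is charged at most three times, and the values $E_i$ with $n_i\ge2$ are distinct. So these levels contribute $O(M2^{E_d})$ to $K$.

Let $z$ be the vertex of a thin level $j$. A vertex that is alone on level $i$ has a descendant of level $d$ or has level $d$ itself, so its room and its gap have length at least $2^{d-i}$. On one side of $y(z)$ lies the gap of $z$. On the other side lies the gap of the grandchild of $z$ or, if there is none, the empty room of $z$ or of its child. Hence all other heights differ from $y(z)$ by at least $2^{d-j-2}$. By~\eqref{eq:peak}, the faces with middle vertex $z$ contribute $O(2^{E_d}2^{j-d})$ to $K$. Summing over $j$ proves~\eqref{eq:Kfixed}.
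\qed\end{proof}

The proof is constructive. For fixed rational $a$ the heights have $O(n)$ bits, and the coefficients in Lemma~\ref{lem:lens} are found by solving linear systems. So the drawing can be computed in polynomial time.

\section{Lower bounds}

As in~\cite{BCDTT94,DTT92}, our lower bounds come from nested triangles. A single nesting step may lose almost no area, so we estimate the product of all steps at once.

\begin{lemma}\label{lem:nest}
Let $\Delta_1\supseteq\dots\supseteq\Delta_k$, $k\ge3$, be triangles of a drawing of width $W$ and height $H$. Suppose that there are vertices $m_0,\dots,m_k$ such that
\begin{enumerate}
\item $m_i$ is the middle vertex of $\Delta_i$, and $m_{i-1}$ is another vertex of $\Delta_i$, for $1\le i\le k$,
\item $y(m_{i+1})$ lies strictly between $y(m_{i-1})$ and $y(m_i)$, for $1\le i<k$.
\end{enumerate}
Then $WH\ge4^{k-2}$. Moreover, if $H\le a^{k-2}$, then $W\ge b^{k-2}$.
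\end{lemma}
\begin{proof}
Let $g_i$ be the horizontal width of $\Delta_i$ at the height of $m_i$. Let $h_i=|m_{i-1}m_i|$, and let $\rho_i=h_i/h_{i-1}\in(0,1)$ for $i\ge2$. The width of $\Delta_i$ falls linearly from $g_i$ at $m_i$ to zero at $m_{i-1}$. Thus $g_{i+1}\le(1-\rho_{i+1})\,g_i$. The triangle $\Delta_k$ lies between the heights of $m_{k-1}$ and $m_{k-2}$, and as a grid triangle it has area at least $1/2$. Hence
\[
1\;\le\;g_kh_{k-1}\;\le\;g_{k-1}h_{k-1}\;\le\;WH\prod_{i=2}^{k-1}\rho_i(1-\rho_i).
\]
Every factor of the product is at most $1/4$, which proves the first claim.

Let $\rho$ be the geometric mean of $\rho_2,\dots,\rho_{k-1}$. Applying the inequality of arithmetic and geometric means twice gives $\prod_i(1-\rho_i)\le(1-\rho)^{k-2}$. If $H\le a^{k-2}$, then $\rho^{k-2}=h_{k-1}/h_1\ge1/H$ yields $\rho\ge1/a\ge1/2$, and so $\rho(1-\rho)\le1/(ab)$. Therefore $WH\ge(ab)^{k-2}$, and $W\ge b^{k-2}$ follows.
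\qed\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge6$ there is an upward planar graph on $n$ vertices all of whose drawings have area at least $4^{n-5}$. Moreover, for every $1<a\le2$, each of its drawings of height at most $a^{n-5}$ has width at least $b^{n-5}$.
\end{theorem}
\begin{proof}
Take vertices $m_1,\dots,m_n$, and join $m_i$ and $m_j$ whenever $1\le|i-j|\le3$. Direct the edges according to the ordering $m_1,m_3,m_5,\dots,m_6,m_4,m_2$. This ordering is a directed path, so the heights follow it in every drawing. Let $\Delta_i$ be the triangle $m_{i-2}m_{i-1}m_i$. Its middle vertex is $m_i$. The graph is upward planar, since we can insert each $m_{i+1}$ into $\Delta_i$ at a height between those of $m_{i-1}$ and $m_i$.

Consider any drawing, and let $4\le i<n$. Both $m_{i-3}$ and $m_{i+1}$ are adjacent to all three vertices of $\Delta_i$, so by planarity they lie on different sides of it. The lowest vertex $m_1$ lies outside $\Delta_i$, and hence so does the path $m_1,\dots,m_{i-3}$. Thus $m_{i+1}$ lies inside, and Lemma~\ref{lem:nest} applies to the $n-3$ triangles $\Delta_4\supseteq\dots\supseteq\Delta_n$.
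\qed\end{proof}

\begin{corollary}
The worst-case area of upward planar straight-line grid drawings of $n$-vertex upward planar graphs is $\Theta(4^n)$. For fixed $1<a\le2$, the worst-case width at height $O(a^n)$ is $\Theta(b^n)$. Height $O(n)$ and width $n^{n+O(1)}$ can always be achieved together, and polynomial height may force width $n^{n-o(n)}$.
\end{corollary}
\begin{proof}
The first two statements combine Theorems~\ref{thm:upper} and~\ref{thm:lower}. For $a<2$, a constant factor in the height changes $a$, and hence $b$, by a factor $1+O(1/n)$. For $a=2$ we use the bound on the area. For the last statement, put $a=1+1/n$ in Theorem~\ref{thm:upper}. In Theorem~\ref{thm:lower} put $a=H^{1/(n-5)}$, which gives $b\ge1/\ln a=(n-5)/\ln H$.
\qed\end{proof}

The graphs of Theorem~\ref{thm:lower} are triconnected, and planarity forces their triangles to nest. In an outerplanar graph planarity forces no nesting at all. We show that the directions of the edges can do so instead.

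\begin{theorem}\label{thm:outer}
For every $k\ge7$ there is an upward planar graph on $n=3k+1$ vertices, whose underlying graph is maximal outerplanar with maximum degree six, such that every drawing, in any embedding, has area at least $2^{k-5}=\Omega(2^{n/3})$.
\end{theorem}
\begin{proof}
Start with a path $m_0,\dots,m_{k+1}$ whose edges are directed from even to odd indices. For $1\le i\le k$ add a vertex $u_i$ adjacent to $m_{i-1}$, $m_i$ and $m_{i+1}$. For $2\le i\le k$ add a vertex $z_i$ adjacent to $m_i$ and $u_{i-1}$. Direct the new edges so that $u_i$ and $z_i$ are sinks for odd $i$ and sources for even $i$. The triangles
\[
\Delta_i=m_{i-1}m_iu_i\qquad\text{and}\qquad\Delta'_i=m_{i+1}m_iu_i
\]
both have the middle vertex $m_i$. The sequence $\Delta_1,\Delta'_1,\Delta_2,\Delta'_2,\dots$ is a strip of triangles, and $z_{i+1}$ is attached to the edge of $\Delta'_i$ that is not shared within the strip. So the graph is maximal outerplanar. Its maximum degree is six.

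We first check that it is upward planar. Suppose that $\Delta_i$ has been drawn and is empty, say with $i$ odd. Place $m_{i+1}$ inside $\Delta_i$ and lower than $m_i$. If $i<k$, place $u_{i+1}$ inside the triangle $m_{i-1}m_im_{i+1}$ and $z_{i+1}$ inside the triangle $m_{i-1}u_im_{i+1}$, both lower than $m_{i+1}$. All new edges are upward, no crossing arises, and $\Delta_{i+1}$ is empty. The case of even $i$ is symmetric.

Now consider any drawing, and let $2\le i\le k$. We claim that one of $\Delta_i$ and $\Delta'_i$ contains the other. By symmetry let $i$ be odd. If the claim fails, the triangles lie on different sides of their common edge $m_iu_i$. As $m_i$ is the middle vertex of both, their angles at $m_i$ cover all upward directions. So $z_i$ lies inside one of them, and its neighbor $u_{i-1}$ lies inside the same one. This is not $\Delta_i$, because $u_{i-1}$ is lower than the bottom $m_{i-1}$ of $\Delta_i$. It is not $\Delta'_i$ either, because the neighbor $m_{i-1}$ of $u_{i-1}$ lies outside $\Delta'_i$. This proves the claim.

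Call $i$ \emph{inward} if $m_{i+1}$ lies inside $\Delta_i$, and \emph{outward} if $m_{i-1}$ lies inside $\Delta'_i$. By the claim, each of the $k-1$ indices is of one of these two kinds. Let $i<k$ be inward. Then the neighbors $u_{i+1}$ and $m_{i+2}$ of $m_{i+1}$ also lie inside $\Delta_i$. Hence $\Delta_{i+1}\subseteq\Delta_i$, and $\Delta'_{i+1}$ lies in the interior of $\Delta_i$. So $\Delta'_{i+1}$ does not contain $m_i$, which means that $i+1$ is inward too.

Consequently there is an $\ell$ such that $2,\dots,\ell-1$ are outward and $\ell,\dots,k$ are inward. For inward $i$, the height of $m_{i+1}$ lies between those of $m_{i-1}$ and $m_i$. Symmetrically, for outward $i$ we have $\Delta'_{i-1}\subseteq\Delta'_i$, and the height of $m_{i-1}$ lies between those of $m_{i+1}$ and $m_i$. So both chains
\[
\Delta_\ell\supseteq\dots\supseteq\Delta_k\qquad\text{and}\qquad\Delta'_{\ell-1}\supseteq\dots\supseteq\Delta'_2
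\]
satisfy the two conditions of Lemma~\ref{lem:nest}. One of them has at least $(k-1)/2\ge3$ triangles. The area is therefore at least $4^{(k-1)/2-2}=2^{k-5}$.
\qed\end{proof}

Maximal outerplanar graphs are series-parallel, so this answers the question of~\cite{DF14}.

\section{Conclusion}

We have shown that upward planar straight-line drawings need area $\Theta(4^n)$ in the worst case, and we have determined the optimal width at height $O(a^n)$ for all $1<a\le2$. Two questions remain. Our construction uses $a\le2$, and we do not know the optimal trade-off for taller grids. For outerplanar graphs the base of the exponential lies between $2^{1/3}$ and $4$, and its value is open.

\end{document}
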